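\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Sequential Optomechanical Microwave Sensing beyond the Inverse-Cooperativity Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical oscillator that converts microwave photons to light also converts its own thermal noise. We show that for any predetermined pump schedule the resulting dark-count probability decreases at best as $1/C$, where the cooperativity $C$ measures the microwave pump energy per detection gate. We then propose a sensor that decides after each pump pulse whether to apply a stronger one. With up to $K$ pulses its dark-count probability scales as $C^{-K}$ in the mean cooperativity. Without loss, the best choice of pulses gives $\exp[-\sqrt{(1-\eta)C/\eta}\,]$ at efficiency $\eta$, to leading order in the exponent, and we prove that no adaptive strategy does better. The microwave side remains passive. The price is squeezed light and ideal quantum processing of stored optical modes.
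\end{abstract}
\maketitle

\emph{Introduction}.---Radiometry, dark matter searches and superconducting circuits all involve microwave fields with far less than one photon per mode. One way to measure such fields is to convert them to light and count optical photons. Zhang \emph{et al.}~\cite{Zhang} proposed a time-gated sensor of this kind, in which a far-detuned mechanical oscillator links a microwave resonator to an optical one. They found the mean optical and microwave photon numbers to be related by
\begin{equation}
\bar n_o=\bar n_s+\frac{(G_a^2+G_b^2)\gamma}{\omega_m^2\kappa}(2\bar n_c+1).
\label{old}
\end{equation}
Here $G_{a,b}$ are the optomechanical couplings, $\kappa$ is the cavity decay rate, and $\omega_m$, $\gamma$ and $\bar n_c$ are the frequency, damping rate and thermal occupation of the oscillator. The last term equals $0.06$ for their parameters.

Resonant converters can be quieter. Their mechanical noise, referred to the input, is the inverse of the electromechanical quantum cooperativity~\cite{Dark,Andrews,Rau}. Thermal motion remains a main limitation in experiments~\cite{Brubaker,Zhao,Arnold}, which have recently reached $0.13$ added photons~\cite{Arnold}. Known ways around the inverse law add a resource on the microwave side: a measurement of the microwave output~\cite{Higginbotham,ZZJ}, a microwave squeezer~\cite{Zhong}, or a microwave bath correlated with the mechanical one~\cite{Hou}. Optical entanglement raises the conversion efficiency~\cite{Shi}. We show below, however, that no optical resource changes the inverse law as long as the pump schedule is fixed in advance.

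The situation is different when the schedule may depend on optical measurement results. A sensor at the subphoton level receives vacuum in nearly all of its gates. If it dismisses most of them cheaply, it can afford to examine the rest with a very strong pump. The difficulty is that a noise photon, once created, looks like a signal photon, so that repeating the measurement as in qubit-based counters~\cite{Dixit} would only confirm it.

Our sensor overcomes this difficulty with (i) the swap pulse of Wang and Clerk~\cite{Hybrid}, whose two outputs carry the same thermal noise, as observed for continuous conversion in Ref.~\cite{Higginbotham}, (ii) entangled optical ancillas~\cite{Shi}, which here allow a later pulse to cancel the noise of an earlier one, and (iii) filters akin to noiseless amplifiers~\cite{Ralph}, which end most empty gates early and keep the others coherent. Repeated passes through a transducer were studied in Ref.~\cite{Lau}, and early stopping is familiar from sequential testing~\cite{Wald,Martinez} and variable-time quantum algorithms~\cite{Ambainis}. To our knowledge the nested filters, the resulting noise law and the proof of its optimality are new.

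\emph{The system}.---We use the linearized dual-cavity model with noiseless pumps. For red-sideband driving and in the rotating wave approximation, the optical, microwave and mechanical modes obey
\begin{align}
\partial_t\hat a&=-\kappa_a\hat a-iG_a\hat c+\sqrt{2\kappa_a}\,\hat a_{\rm in},\nonumber\\
\partial_t\hat b&=-\kappa_b\hat b-iG_b\hat c+\sqrt{2\kappa_b}\,\hat b_{\rm in},\label{langevin}\\
\partial_t\hat c&=-\gamma\hat c-i(G_a^*\hat a+G_b^*\hat b)+\sqrt{2\gamma}\,\hat c_{\rm in}+\xi(t).\nonumber
\end{align}
We have split the thermal mechanical input, without approximation, into a vacuum part $\hat c_{\rm in}$ and a classical circular Gaussian force with
$\E[\xi(t)\xi^*(t')]=\Gamma\delta(t-t')$, where $\Gamma=2\gamma\bar n_c$. By the \emph{loss-free} case we mean $\kappa_{a,b},\gamma\to0$ at fixed $\Gamma$.

A \emph{gate} is one attempt to detect a photon in a given microwave mode $\hat b_0$. Its dark-count probability $p$ and efficiency $\eta$ are the probabilities of a click for zero and one input photon. A weak thermal signal produces a click with probability
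\begin{equation}
P_{\rm click}=p+(\eta-p)\bar n_s+O(\bar n_s^2),
\label{click}
\end{equation}
so $p/\eta$ plays the role of the last term in Eq.~(\ref{old}). As in that equation, the thermal microwave background is counted in $\bar n_s$.

We call
\begin{equation}
w=\frac1\Gamma\int|G_b(t)|^2dt
\end{equation}
the \emph{exposure} of a pump pulse. The \emph{cooperativity} $C$ of a gate is its total exposure, averaged over runs with vacuum input. It is proportional to the mean microwave pump energy and, at fixed coupling, to the mean pumping time. We allow arbitrary states, operations and measurements for the mechanical and optical modes, and all controls may depend on earlier outcomes. The microwave side is linear and passive, and it is never measured.

In such a device the signal acts only through the force that it exerts on the oscillator. The component of $\xi$ with the same waveform is therefore equivalent to a random displacement of the signal itself. For a fixed pump schedule with $C\ge1$ this implies
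\begin{equation}
p\ge\frac1C\Big(\eta-\frac1C\Big),
\label{fixed}
\end{equation}
whatever is done on the optical side (Sec.~III of the Supplemental Material). With $C$ replaced by $4C$, the bound also holds when counter-rotating terms are kept, so it covers the sensor of Ref.~\cite{Zhang}. This is the limit that we shall beat.

\emph{Normal mode picture}.---Consider first the loss-free case, with $G_b=-G_a=G(t)$ real. The dark mode $(\hat a+\hat b)/\sqrt2$ decouples exactly. The bright mode $(\hat b-\hat a)/\sqrt2$ performs Rabi oscillations with the mechanics, and returns with opposite sign after a pulse of area $\sqrt2\int G\,dt=\pi$. The two cavities then exchange their states, regardless of the initial mechanical state~\cite{Hybrid}.

Thermal noise reaches only the bright mode. If $\hat v_j$ is the optical input to pulse $j$, the optical and microwave modes after that pulse are thus
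\begin{equation}
\hat a_j=\hat b_{j-1}-\xi_j,\qquad \hat b_j=\hat v_j+\xi_j,
\label{swap}
\end{equation}
with the \emph{same} classical variable $\xi_j$. Its variance is at most $N_j=\theta/w_j$, where $w_j$ is the exposure. A square pulse has $\theta=\pi^2/8$, and shaped pulses approach $\theta=1$.

The microwave cavity now holds a copy of the noise, which the next pulse brings to the optical side. To use this copy we must remove the vacuum fluctuations of $\hat v_j$. We therefore take $\hat v_j$ from a two-mode squeezer of gain $1/\ell_j$ and store its partner $\hat u_j$. Then $\hat v_j-\sqrt{1-\ell_j}\,\hat u_j^\dagger=\sqrt{\ell_j}\,\hat e_j$, where $\hat e_j$ is a vacuum input of the squeezer. After $k$ pulses, Eq.~(\ref{swap}) gives
\begin{equation}
\sum_{j\le k}\hat a_j-\sum_{j<k}\sqrt{1-\ell_j}\,\hat u_j^\dagger
=\hat b_0+\sum_{j<k}\sqrt{\ell_j}\,\hat e_j-\xi_k .
\label{telescope}
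\end{equation}
We normalize this combination of stored optical modes and call it $\hat A_k$. It contains the signal and the noise of the latest pulse only.

\emph{Conversion process}.---The gate has three steps. In the receiving step the pumps are off and the microwave cavity captures the mode $\hat b_0$, after which its input is closed. In the transfer step we apply up to $K$ pulses of increasing exposure. Each pulse but the last is followed by an optical filter, and the gate ends without a click as soon as a filter fails. If all filters are passed, a detection step follows pulse $K$.

Let $\hat\Pi_j$ project on the vacuum of $\hat A_j$. For positive weights $\mu_j$ we define
\begin{equation}
\hat R_k=1+\sum_{j\le k}\mu_j\hat\Pi_j,\qquad
\hat M_k=\hat R_k^{-1/2}\hat R_{k-1}^{1/2},
\label{filter}
\end{equation}
with $\hat R_0=1$. Although the $\hat\Pi_j$ need not commute, $\hat R_k\ge\hat R_{k-1}$ ensures that $\hat M_k^\dagger\hat M_k\le1$. We can thus use $\hat M_k$ as the Kraus operator for passing filter $k$. The product $\hat M_k\cdots\hat M_1$ equals $\hat R_k^{-1/2}$, so the first $k$ filters are passed with probability $\langle\hat R_k^{-1}\rangle$. The detection step is chosen so that the overall click probability is $\langle\hat F\rangle$, where
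\begin{equation}
\hat F=\hat Q(\hat Q\hat R_{K-1}\hat Q)^{-1}\hat Q,\qquad \hat Q=1-\hat\Pi_K,
\label{F}
\end{equation}
and the inverse is taken on the range of $\hat Q$.

The case $K=2$ shows why this works. The first filter is a partial version of the vacuum test of Ref.~\cite{Oi}. It leaves photons untouched and attenuates the vacuum amplitude. With no signal, the mode $\hat a_1$ is left close to $(1+\mu_1)^{-1/2}\ket0-\xi_1\ket1$. This state has a small norm, so the second pulse is rarely needed. When it is applied, it reveals $\xi_1$. The state is then known and can be rejected. For $\mu_1N_1\ll1$ it is also nearly orthogonal to $\ket1$, so that a signal photon is still accepted.

\emph{Input-output dynamics}.---Let $q_k$ be the probability that vacuum input passes the first $k$ filters. In Sec.~II of the Supplemental Material we prove that
\begin{gather}
q_k\le\frac1{\mu_k}+N_k,\qquad p\le N_K,\label{null}\\
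\eta\ge\frac{(1-3N_K)(1-\epsilon_0)}{1+\sum_{j<K}\mu_j(N_j+N_K+\epsilon_j)} .\label{eff}
\end{gather}
The $\epsilon_j$ account for finite squeezing and for damping during the pulses. In the loss-free case they are at most $\sum_j\ell_j$. The cooperativity is $C=w_1+\sum_{k<K}w_{k+1}q_k$.

Given a target $p<1/3$ and a parameter $\lambda>0$, we choose
\begin{equation}
N_j=p\,r^{K-j},\quad \mu_j=\frac1{\lambda N_j},\quad r=[(1+\lambda)p]^{-1/K},
\label{choice}
\end{equation}
and assume $r\ge2$. Each of the $K$ terms in $C$ is then at most $\theta(1+\lambda)r$, since later pulses are stronger by the same factor by which they are rarer. Hence
\begin{equation}
p\le(1+\lambda)^{K-1}\Big(\frac{\theta K}{C}\Big)^{K}.
\label{main}
\end{equation}
In the loss-free case, and for sufficiently large finite squeezing, Eq.~(\ref{eff}) gives
\begin{equation}
\eta\ge(1-3p)\frac{\lambda}{\lambda+K}.
\label{maineff}
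\end{equation}
These two inequalities are our first main result. A single pulse reproduces the inverse law, and each further pulse adds one power of $1/C$.

Damping does not alter this scaling. Let $\kappa$ be the largest of the three damping rates, and let $\chi=8\kappa/\Gamma$. For square pulses and the moderate squeezing $\ell_j=N_j$, Eq.~(\ref{main}) is unchanged and
\begin{equation}
\eta\ge(1-3p)\frac{[1-(2+4\chi)N_1]\,\lambda}{\lambda+3(1+\chi)K}.
\label{lossy}
\end{equation}
Taking $K=\lceil\frac12\ln(1/p)\rceil$ and $\lambda\propto K$, we reach any fixed $\eta<1$ with $C=O[\ln^2(1/p)]$. The optical pump has the same exposure as the microwave pump, and the mean number of squeezed photons is at most $2C/\theta$. The cost has therefore not been shifted to either of them.

\emph{Optimality}.---Let $C_{\min}(\eta,p)$ be the infimum of $C$ over all gates with efficiency at least $\eta$ and dark-count probability at most $p$. Our second main result is that, in the loss-free case and for fixed $0<\eta<1$,
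\begin{equation}
C_{\min}(\eta,p)=[1+o(1)]\,\frac{\eta}{1-\eta}\ln^2\frac1p\qquad(p\to0).
\label{opt}
\end{equation}
Equivalently, the smallest dark-count probability is
\begin{equation}
p=\exp\Big\{-[1+o(1)]\sqrt{\frac{1-\eta}{\eta}\,C}\,\Big\}.
\end{equation}
The lower bound on $C$ holds for every adaptive gate, with or without loss. It follows from an exact identity that ties the response to one photon to the exposure spent on vacuum (Supplemental Sec.~IV). The bound is attained by a variant of our sensor that averages Eq.~(\ref{telescope}) over all the pulses applied so far (Supplemental Sec.~V).

The two logarithms have simple origins. About $\ln(1/p)$ stages are needed to bring the noise down to $p$. Each may lose only a fraction of order $1/\ln(1/p)$ of the signal, which makes its mean cost of order $\ln(1/p)$.

\emph{Sensitivity}.---Suppose that $\bar n_s\ll1$ is to be estimated with relative error $\delta$. Any fixed pump schedule needs a total exposure of at least $1/(\delta\bar n_s)^2$. The sequential sensor, with $p$ of the order of $\bar n_s$, needs only
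\begin{equation}
C_{\rm tot}=O\Big[\frac{\ln^2(1/\bar n_s)}{\delta^2\,\bar n_s}\Big],
\label{intensity}
\end{equation}
including the gates that contain a photon (Supplemental Sec.~VI). Up to the logarithm, this is the scaling of a noiseless photon counter.

The gain is already large at finite $p$. In the loss-free case, square pulses with $K=6$ and $\lambda=7$ give $p\le10^{-6}$ and $\eta>0.53$ at $C<420$. By Eq.~(\ref{fixed}), the same performance with a fixed schedule requires $C>5\times10^5$. For comparison, the example of Ref.~\cite{Zhang} adds $0.06$ photons at $C>G_b^2/\kappa\Gamma\approx1.6\times10^4$.

A smaller gain survives with two pulses and $\epsilon_{0,1}\le10^{-2}$, which corresponds to a squeezer gain of $100$ and negligible loss. For $N_1=3\times10^{-3}$, $N_2=10^{-5}$ and $\mu_1=70$, Eqs.~(\ref{null}) and (\ref{eff}) give $p\le10^{-5}$ and $\eta>0.51$ at $C<2600$. A fixed schedule requires $C>5\times10^4$.

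What is reduced is the \emph{mean} exposure. The largest exposure of any gate still obeys Eq.~(\ref{fixed}), so a maximum coupling $G_0$ and a finite microwave lifetime leave a floor on $p/\eta$ of order $\kappa_b\Gamma/G_0^2$. This floor is about $10^{-4}$ for the device of Ref.~\cite{Zhang}, which could therefore not realize our examples. We have also treated the optical memory and the filters as ideal and instantaneous, and have neglected pump heating and counter-rotating corrections to the pulses. These requirements are beyond present optical technology.

\emph{Conclusion}.---The inverse dependence of mechanical noise on pump energy holds for every sensor with a passive, unmeasured microwave side and a fixed pump schedule. It ceases to hold when the pump responds to optical measurements. Conditional swap pulses and nested filters then make the dark-count probability exponentially small in the square root of the mean pump energy, and in the loss-free case we have determined the optimal exponent. It remains open how much of this gain can be kept with lossy optical memories and simpler filters.

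\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material: Sequential Optomechanical Microwave Sensing\\ beyond the Inverse-Cooperativity Noise Limit}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{I. Swap pulses}

This section derives Eqs.~(\ref{swap}) and (\ref{telescope}) in the presence of damping and computes $\theta$.

We make the three damping rates equal to the largest one, $\kappa$, by adding zero-temperature loss to the other two modes. This does not change $\Gamma$. For $G_b=-G_a=G$, the dark mode $\hat d=(\hat a+\hat b)/\sqrt2$ merely decays. The bright mode $\hat s=(\hat b-\hat a)/\sqrt2$ couples to $\hat c$ with strength $\sqrt2G$. Their propagator is $e^{-\kappa t}U(t)$, where $U$ is the unitary propagator without damping.

Suppose that a pulse of duration $T$ has $U_{ss}(T)=-1$. The response of $\hat s(T)$ to a force applied at time $t$ is then $e^{-\kappa(T-t)}[U(T)U^\dagger(t)]_{sc}=-e^{-\kappa(T-t)}U_{cs}^*(t)$. With $\tau=e^{-2\kappa T}$, pulse $j$ acts as
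\begin{equation}
\hat s\to-\sqrt{\tau_j}\,\hat s+\sqrt{1-\tau_j}\,\hat f_s+\sqrt2\,\xi_j,\qquad
\hat d\to\sqrt{\tau_j}\,\hat d+\sqrt{1-\tau_j}\,\hat f_d,
\end{equation}
where $\hat f_s$ and $\hat f_d$ are independent vacuum modes and
\begin{equation}
\E|\xi_j|^2\le\frac\Gamma2\int_0^{T}|U_{cs}(t)|^2dt .
\label{Svar}
\end{equation}
The $\xi_j$ of different pulses are independent, and the initial mechanical state does not appear. In terms of the cavity modes,
\begin{equation}
\hat a_j=\sqrt{\tau_j}\,\hat b_{j-1}+\sqrt{1-\tau_j}\,\hat f_j-\xi_j,\qquad
\hat b_j=\sqrt{\tau_j}\,\hat v_j+\sqrt{1-\tau_j}\,\hat f'_j+\xi_j,
\label{Sswap}
\end{equation}
with independent vacuum modes $\hat f_j$ and $\hat f_j'$.

For a resonant pulse of running area $\varphi(t)=\sqrt2\int_0^tG\,dt'$ we have $U_{ss}=\cos\varphi$ and $|U_{cs}|=|\sin\varphi|$. Multiplying the right-hand side of Eq.~(\ref{Svar}) by the exposure gives
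\begin{equation}
\theta=\frac14\int_0^T\sin^2\varphi\,dt\int_0^T\dot\varphi^2dt,\qquad\varphi(T)=\pi .
\end{equation}
A square pulse has $\theta=\pi^2/8$ and $T=4N/\Gamma$. The Cauchy--Schwarz inequality gives $\theta\ge1$. The finite pulse with $\dot\varphi\propto(\sin^2\varphi+\varepsilon^2)^{1/2}$ has $\theta\le\frac14\cdot2\,(2+\pi\varepsilon)=1+\pi\varepsilon/2$. As $\varepsilon\to0$ it tends to the hyperbolic secant of Ref.~\cite{McCall}.

These pulses gain exposure by becoming shorter and stronger. One can keep the couplings bounded instead by using a second optical mode $\hat a'$ with the same damping. Couple it to $\hat c$ with strength $g\cos\vartheta$, and take $\sqrt2G=g\sin\vartheta$ with $\vartheta=\pi t/T$. The modes $\hat s_1=\hat s\cos\vartheta-\hat a'\sin\vartheta$ and $\hat s_2=\hat s\sin\vartheta+\hat a'\cos\vartheta$ obey, without damping,
\begin{equation}
\partial_t\hat s_1=-\dot\vartheta\hat s_2,\qquad
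\partial_t\hat s_2=\dot\vartheta\hat s_1-ig\hat c,\qquad
\partial_t\hat c=-ig\hat s_2 .
\end{equation}
This motion is periodic, with frequency $\Omega=(g^2+\dot\vartheta^2)^{1/2}$. Hence $U_{ss}(T)=-1$ if $gT=\pi\sqrt{4m^2-1}$ for a positive integer $m$. Since $|U_{cs}|=g\dot\vartheta(1-\cos\Omega t)/\Omega^2$ and $w=g^2T/4\Gamma$, we find $\theta\le3\pi^2/16$. Any exposure can be reached with arbitrarily small $g$ by increasing $m$. At fixed $g$ the mean pumping time is $4\Gamma C/g^2$.

To combine the pulses, let $\beta_0=1$ and $\beta_j=(\tau_1\cdots\tau_j)^{-1/2}$. Equation~(\ref{Sswap}) gives
\begin{equation}
\sum_{j\le k}\beta_j\hat a_j-\sum_{j<k}\beta_{j-1}\sqrt{1-\ell_j}\,\hat u_j^\dagger=\hat b_0+\hat V_k-\beta_k\xi_k,
\label{Stel}
\end{equation}
where
\begin{equation}
\hat V_k=\sum_{j\le k}\sqrt{\beta_j^2-\beta_{j-1}^2}\,\hat f_j
+\sum_{j<k}\Big(\sqrt{\beta_j^2-\beta_{j-1}^2}\,\hat f'_j+\beta_{j-1}\sqrt{\ell_j}\,\hat e_j\Big).
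\end{equation}
For $j\le k$ we have $[\hat V_j,\hat V_k^\dagger]=L_j$, with
\begin{equation}
L_j=\beta_j^2+\beta_{j-1}^2-2+\sum_{i<j}\beta_{i-1}^2\ell_i,\qquad 1+L_j\ge\beta_j^2 .
\label{SL}
\end{equation}
Dividing Eq.~(\ref{Stel}) by $\sqrt{1+L_k}$ defines $\hat A_k=\hat m_k+\zeta_k$. Here $\hat m_k$ is a normalized combination of $\hat b_0$ and vacuum annihilation operators. The $\zeta_k$ are independent classical variables with zero mean and $\E|\zeta_k|^2\le N_k$. Setting $\hat m_0=\hat b_0$ and $L_0=0$, we obtain
\begin{equation}
[\hat m_j,\hat m_K^\dagger]=\sqrt{1-\epsilon_j},\qquad \epsilon_j=\frac{L_K-L_j}{1+L_K}.
\label{Seps}
\end{equation}

\section{II. Detection probabilities}

This section proves Eqs.~(\ref{null}), (\ref{eff}), (\ref{maineff}) and (\ref{lossy}). Subscripts $0$ and $1$ on expectation values give the input photon number.

Filter $k$ acts only on stored modes, which later pulses do not touch. All filters can therefore be commuted past the later pulses, and their statistics follow from the operators $\hat A_j$ found above.

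For vacuum input, $\langle1-\hat\Pi_j\rangle_0\le\langle\hat A_j^\dagger\hat A_j\rangle_0\le N_j$. Take any nonempty set $J\subset\{1,\dots,k\}$, and put $M=\sum_{j\in J}\mu_j$ and $\hat X=\sum_{j\in J}\mu_j(1-\hat\Pi_j)/M$. Then $0\le\hat X\le1$ and $\hat R_k\ge1+M(1-\hat X)$. Inversion reverses operator order, and the convex function $1/(1+M-MX)$ lies below its chord on $[0,1]$. Hence $\hat R_k^{-1}\le(1+M\hat X)/(1+M)$ and
\begin{equation}
q_k\le\frac{1+\sum_{j\in J}\mu_jN_j}{1+\sum_{j\in J}\mu_j}.
\label{Sq}
\end{equation}
The choice $J=\{k\}$ gives the first inequality in Eq.~(\ref{null}).

The operator $\hat F$ is a shorted operator~\cite{Anderson}. By the Cauchy--Schwarz inequality it satisfies
\begin{equation}
\bra\Psi\hat F\ket\Psi=\sup_{\phi=\hat Q\phi}\frac{|\langle\phi|\Psi\rangle|^2}{\bra\phi\hat R_{K-1}\ket\phi}.
\label{Ssup}
\end{equation}
Dropping the constraint on $\phi$ shows that $\hat F\le\hat R_{K-1}^{-1}$. The effect $\hat R_{K-1}^{1/2}\hat F\hat R_{K-1}^{1/2}$ is thus admissible in the detection step, and it makes the total click probability $\langle\hat F\rangle$. Since $\hat R_{K-1}\ge1$, we also have $\hat F\le\hat Q$. This gives $p\le N_K$.

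For the efficiency we use a simple fact. Suppose that a mode holds one photon with probability $1-\epsilon$ and none otherwise, and is then displaced by $\zeta$. It is found empty with probability
\begin{equation}
e^{-|\zeta|^2}\big[(1-\epsilon)|\zeta|^2+\epsilon\big]\le|\zeta|^2+\epsilon .
\label{Sempty}
\end{equation}
Fix the values of the $\zeta_j$. In Eq.~(\ref{Ssup}) take $\ket\Psi=\hat b_0^\dagger\ket0$ and $\ket\phi=\hat D_K(-\zeta_K)\hat m_K^\dagger\ket0$, where $\hat D_K$ displaces $\hat m_K$. The state $\ket\phi$ has exactly one quantum in $\hat A_K$, so it satisfies the constraint. Its overlap with the input is
\begin{equation}
\langle\phi|\Psi\rangle=\sqrt{1-\epsilon_0}\,e^{-|\zeta_K|^2/2}(1-|\zeta_K|^2)\ge\sqrt{1-\epsilon_0}\,\big(1-\tfrac32|\zeta_K|^2\big).
\end{equation}
In this state the mode $\hat A_j$ is of the form considered in Eq.~(\ref{Sempty}), with $\epsilon=\epsilon_j$ and $\zeta=\zeta_j-\sqrt{1-\epsilon_j}\,\zeta_K$. Consequently $\E\bra\phi\hat\Pi_j\ket\phi\le N_j+N_K+\epsilon_j$. We now average Eq.~(\ref{Ssup}) over the noise. Using $\E[X^2/Y]\ge(\E X)^2/\E Y$ and $(1-\frac32N_K)^2\ge1-3N_K$, we obtain Eq.~(\ref{eff}) for $N_K<1/3$.

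With the choice (\ref{choice}) and $r\ge2$,
\begin{equation}
\sum_{j<K}\mu_j(N_j+N_K)=\frac1\lambda\sum_{j<K}(1+r^{j-K})<\frac K\lambda .
\end{equation}
The inequality is strict, so Eq.~(\ref{maineff}) holds in the loss-free case once the $\ell_j$ are small enough.

For damped square pulses, $2\kappa T_j=\chi N_j$. This gives $\beta_k^2-\beta_j^2\le\beta_K^2\chi\sum_{i>j}N_i$ for $j\le k\le K$. Moreover $\sum_{i>j}N_i\le N_j$ for $j\ge1$. With $\ell_j=N_j$, Eqs.~(\ref{SL}) and (\ref{Seps}) yield
\begin{equation}
\epsilon_0\le(2+4\chi)N_1,\qquad \epsilon_j\le(2+3\chi)N_j\quad(j\ge1).
\end{equation}
The sum in Eq.~(\ref{eff}) is then at most $3(1+\chi)K/\lambda$, which proves Eq.~(\ref{lossy}). Finally, squeezed pair $j$ contains fewer than $2/\ell_j=2w_j/\theta$ photons on average and is prepared only if pulse $j$ is applied. The mean total is thus at most $2C/\theta$.

\section{III. Equivalence of signal and thermal force}

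This section describes a general gate and proves Eq.~(\ref{fixed}).

A gate consists of finitely many rounds. In each round the controls follow a waveform determined by earlier outcomes. The round ends with a measurement, with finitely many outcomes, on the mechanical and optical systems. None of our bounds depends on the number of rounds or outcomes. The signal mode may be stored or traveling, and it is initially uncorrelated with all other modes.

A \emph{history} $y$ is a list of outcomes. For a given noise path $\xi$, its probability is the expectation value of an effect $E_y(\xi)$ on the signal mode. This effect depends only on the noise up to the last measurement in $y$. The effects of all continuations of $y$ by one round sum to $E_y$.

Displace the signal by $\alpha$. Without the mechanics, the intracavity field would shift by $\alpha u_y(t)$, where passivity implies $|u_y|\le1$. Subtract this c-number solution from all microwave fields. This restores the original input and does not affect any measured system. It leaves only the extra term $-iG_b^*u_y\alpha$ in the equation for $\hat c$. Therefore
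\begin{equation}
D^\dagger(\alpha)E_y(\xi)D(\alpha)=E_y(\xi+\alpha h_y),\qquad h_y=-iG_b^*u_y .
\label{Scov}
\end{equation}
We may prolong $h_y$ arbitrarily after the last measurement in $y$, because $E_y$ does not depend on later noise.

Along the waveform $h_y$, define
\begin{equation}
x=\frac1\Gamma\int^t|h_y|^2dt',\qquad z=\frac1\Gamma\int^th_y^*\,\xi\,dt' .
\end{equation}
Before any prolongation, $x$ is at most the exposure spent so far. As a function of $x$, $z$ is a complex Brownian motion with $\E|z|^2=x$. The shift $\xi\to\xi+\alpha h_y$ changes it by $\alpha x$.

Take any $x>0$ at or beyond the end of $y$, and truncate $h_y$ there. The variable $\zeta=z(x)/x$ is circular Gaussian with variance $1/x$, and it is independent of $\xi_\perp=\xi-\zeta h_y$. By Eq.~(\ref{Scov}),
\begin{equation}
E_y(\xi)=D^\dagger(\zeta)E_y(\xi_\perp)D(\zeta).
\label{Sdec}
\end{equation}

Suppose now that every complete history has $x\le C$, as is the case for a fixed schedule. Prolong each of them to $x=C$. Averaging Eq.~(\ref{Sdec}) gives $\E E_y=\mathcal N^\dagger(E_y')$, where $E'_y=\E E_y(\xi_\perp)\ge0$ and $\mathcal N$ is the Gaussian random displacement channel of variance $N=1/C$.

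The map $\mathcal N^\dagger$ is injective on bounded operators, since it convolves the function $\bra\alpha X\ket\alpha$ with a Gaussian. The identity $\sum_y\E E_y=1$ therefore implies $\sum_yE_y'=1$. The gate is thus equivalent to the channel $\mathcal N$ followed by a measurement.

The outputs of $\mathcal N$ for zero and one photon are diagonal in the photon number $n$, with
\begin{equation}
P_0(n)=\frac{N^n}{(1+N)^{n+1}},\qquad P_1(n)=P_0(n)\,\frac{N^2+n}{N(1+N)} .
\end{equation}
Let $f_n\in[0,1]$ be the click probability given $n$. Then $\sum_nnf_nP_0(n)\le p+\sum_{n\ge1}(n-1)P_0(n)=p+N^2/(1+N)$. For $N\le1$ it follows that
\begin{equation}
\eta\le\frac{1+N^2}{N(1+N)}\,p+\frac N{(1+N)^2}\le\frac pN+N,
\end{equation}
which is Eq.~(\ref{fixed}).

The proof allows $C$ to be any upper bound on $x$ that is at least 1. For a stored mode and $|G_b|\le G_0$ we have $x\le G_0^2/2\kappa_b\Gamma$, which gives the floor quoted in the main text. For a narrow-band resonant signal and a constant pump, $x=2G_b^2/\kappa_b\Gamma$ is the usual quantum cooperativity.

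If counter-rotating terms are kept, as in Ref.~\cite{Zhang}, the extra force is $-2i\,{\rm Re}(G_b^*u_y\alpha)$. It affects only ${\rm Im}\,\xi$. Introduce an independent copy $\xi_f$ of ${\rm Im}\,\xi$ on which nothing depends, and set $\xi'=-{\rm Im}\,\xi+i\xi_f$. Equation~(\ref{Scov}) then holds for $\xi'$ with $h_y=2G_b^*u_y$. All our lower bounds on $C$ therefore carry over with $C$ replaced by $4C$.

\section{IV. Lower bound for adaptive gates}

This section proves the lower bound in Eq.~(\ref{opt}). Let $\Lambda=\ln(1/p)$. We show that every gate with dark-count probability at most $p$ and efficiency at least $\eta$ obeys
\begin{equation}
\Big(1+\frac{2\nu_1}{x_1}\Big)(C+1)\ge\Big[\sqrt\eta\,(\nu_1+\Lambda-\ln x_1)-\sqrt{1+\Lambda}\Big]^2-\nu_1^2
\label{Slow}
\end{equation}
for all $\nu_1\ge1$ and $0<x_1<1/p$ for which the square bracket is positive. The choice $\nu_1=\eta\Lambda/(1-\eta)$ and $x_1=\Lambda^2$ then gives
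$C\ge\eta\Lambda^2/(1-\eta)-O(\Lambda^{3/2})$.

Set $x_2=1/p$. For $x_1\le x\le x_2$ we introduce the vector
\begin{equation}
\ket{\psi(x)}=\nu(x)\ket1+Z^*(x)\ket0,\qquad
\nu=\nu_1+\ln\frac x{x_1},\qquad
Z=z(x)-z(x_1)-\int_{x_1}^x\frac{z(x')}{x'}dx' .
\end{equation}
It is held constant outside this interval. The process $Z$ is familiar from the theory of Brownian bridges~\cite{Jeulin}. It is invariant under $z(x')\to z(x')+\alpha x'$, so it depends only on $\xi_\perp$ and is independent of $z(x)$. Since $dZ=dz-z\,dx/x$, it is circular Gaussian with variance $x-x_1$.

Fix a history $y$ that is complete by $x$, and write $E_{mn}=\bra mE_y\ket n$. Equation~(\ref{Sdec}) gives $\partial_\zeta E_y=[E_y,\hat b_0^\dagger]$ and $\partial_{\zeta^*}E_y=[\hat b_0,E_y]$. In particular,
\begin{equation}
\partial_\zeta E_{00}=E_{01},\qquad \partial_{\zeta^*}E_{01}=E_{11}-E_{00}.
\end{equation}
The density of $\zeta=z/x$ is proportional to $e^{-x|\zeta|^2}$. Integrating by parts at fixed $\xi_\perp$, we find
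\begin{equation}
\E[Zz^*E_{00}]=\E[ZE_{01}],\qquad \E[zE_{01}]=\E[E_{11}-E_{00}].
\label{Sstein}
\end{equation}

Now consider
\begin{equation}
J_y(x)=\E\bra\psi E_y\ket\psi=\E\big[\nu^2E_{11}+2\nu\,{\rm Re}(ZE_{01})+|Z|^2E_{00}\big].
\end{equation}
The effect $E_y$ is independent of later increments of $z$. For $x_1<x<x_2$, It\^o's rule therefore gives
\begin{equation}
\frac{dJ_y}{dx}=\E\Big[\frac{2\nu}xE_{11}+\frac2x{\rm Re}(ZE_{01})-\frac{2\nu}x{\rm Re}(zE_{01})+E_{00}-\frac2x{\rm Re}(Zz^*)E_{00}\Big].
\end{equation}
By Eq.~(\ref{Sstein}), all terms that involve the one-photon state cancel. We are left with
\begin{equation}
\frac{dJ_y}{dx}=\Big(1+\frac{2\nu}x\Big)P_0(y),
\label{Sid}
\end{equation}
where $P_0(y)=\E E_{00}$ is the probability of $y$ for vacuum input.

We apply this identity to the whole gate. The empty history has $E=1$ and $J=\nu_1^2$. During a round, $J_y$ grows according to Eq.~(\ref{Sid}). At a measurement it is divided among the continuations of $y$ with no change in the total, since they share the same $\ket\psi$.

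Follow each complete history without a click to its end. Prolong each history with a click to $x_2$ if it ends earlier. For vacuum input, the prolongations add at most $px_2=1$ to the mean of $x$. As $\nu/x$ is decreasing, the final values satisfy
\begin{equation}
\sum_yJ_y\le\nu_1^2+\Big(1+\frac{2\nu_1}{x_1}\Big)(C+1).
\label{Sup}
\end{equation}

Every $J_y$ is nonnegative, so we may keep only the histories with a click. For these, $\nu=\nu(x_2)=\nu_1+\Lambda-\ln x_1$. The triangle inequality for the seminorm $(\sum_{\rm click}\E\bra\psi E_y\ket\psi)^{1/2}$ gives
\begin{equation}
\Big(\sum_yJ_y\Big)^{1/2}\ge\nu(x_2)\sqrt\eta-\sqrt S,\qquad
S=\sum_{\rm click}\E\big[|Z(x_2)|^2E_{00}\big].
\label{Sdown}
\end{equation}

It remains to bound $S$. It is the mean of $|Z(x_2)|^2$ times the indicator of a click, in an actual run with vacuum input. In such a run the waveform of each round is chosen before the noise of that round acts. Hence $z$, followed along the history that occurs and prolonged to $x_2$, is again a Brownian motion. The variable $Y=|Z(x_2)|^2/(x_2-x_1)$ is thus exponential with unit mean. Since $Y\le\Lambda+\max(Y-\Lambda,0)$,
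\begin{equation}
S\le x_2\big(p\Lambda+e^{-\Lambda}\big)=1+\Lambda .
\end{equation}
Together with Eqs.~(\ref{Sup}) and (\ref{Sdown}), this proves Eq.~(\ref{Slow}).

\section{V. Attaining the optimal constant}

This section proves the upper bound in Eq.~(\ref{opt}) for the loss-free case.

Fix $r>1$, a positive integer $m$ and a pulse shape with parameter $\theta\ge1$. Choose cumulative exposures $x_k=r^{k-1}$, so that $w_k=x_k-x_{k-1}$ with $x_0=0$. Let $K$ be the smallest index with $x_K\ge\Lambda^2/p$. Choose the squeezing so that $L=\sum_j\ell_j\le1/x_K$.

After pulse $k$, average the combinations (\ref{telescope}) for $j=1,\dots,k$ with weights $w_j/x_k$, and normalize the result to a mode $\hat B_k$. Before normalization, this average consists of $\hat b_0$, a vacuum term with commutator at most $L$, and classical noise of variance
\begin{equation}
\sum_{j\le k}\frac{w_j^2}{x_k^2}\frac\theta{w_j}=\frac\theta{x_k}\equiv N'_k .
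\end{equation}
Let $\hat\Pi_k$ now project on the vacuum of $\hat B_k$. Then $\langle1-\hat\Pi_k\rangle_0\le N'_k$ and, by Eq.~(\ref{Sempty}), $\langle\hat\Pi_k\rangle_1\le N'_k+L$.

Apply the filter (\ref{filter}) after each of the $K$ pulses, and report a click if all filters are passed. Take
\begin{equation}
\mu_k=\frac{w_k}{\theta\lambda},\qquad \lambda=\frac\eta{1-\eta}\,(2+\ln x_K).
\end{equation}
We have $\sum_kw_k/x_k\le1+\ln x_K$. Jensen's inequality then shows that the efficiency is
\begin{equation}
\langle\hat R_K^{-1}\rangle_1\ge\frac1{1+\sum_k\mu_k(N'_k+L)}\ge\frac1{1+(2+\ln x_K)/\lambda}=\eta .
\end{equation}

For vacuum input we use Eq.~(\ref{Sq}), with $N_j$ replaced by $N'_j$ and with $J$ the last $\min(m,k)$ indices up to $k$. Since $\mu_jN'_j\le1/\lambda$ and $\sum_{j\in J}\mu_j\ge(1-r^{-m})x_k/\theta\lambda$,
\begin{equation}
q_k\le\frac{\theta(\lambda+m)}{(1-r^{-m})\,x_k}.
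\end{equation}
Because $\lambda=O(\Lambda)$, the dark-count probability $q_K$ is below $p$ once $p$ is small enough. The cooperativity is
\begin{equation}
C=1+\sum_{k<K}(r-1)x_kq_k\le1+\frac{r-1}{\ln r}\,\frac{\theta(\lambda+m)}{1-r^{-m}}\,\ln x_K .
\end{equation}
As $\ln x_K=\Lambda+O(\ln\Lambda)$, we conclude that
\begin{equation}
\limsup_{p\to0}\frac{C_{\min}}{\Lambda^2}\le\frac{\theta}{1-r^{-m}}\,\frac{r-1}{\ln r}\,\frac\eta{1-\eta}.
\end{equation}
Letting $m\to\infty$, then $r\to1$ and $\theta\to1$, completes the proof of Eq.~(\ref{opt}).

\section{VI. Estimating the intensity}

This section compares the exposures needed to measure $\bar n_s$ when the dark-count rate is known.

Consider a whole experiment with a fixed pump schedule of total exposure $C_{\rm tot}$. Let any finite number of input modes be thermal with occupation $\bar n_s$. Passivity implies that their responses obey $\sum_k|u_k(t)|^2\le1$. The input state is invariant under a unitary change of mode basis, so we may take the waveforms $h_k=-iG_b^*u_k$ to be orthogonal. Their norms $x_k=\Gamma^{-1}\int|h_k|^2dt$ satisfy $\sum_kx_k\le C_{\rm tot}$, and modes with $x_k=0$ have no effect.

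As in Sec.~III, the component of $\xi$ along each $h_k$ is equivalent to an independent random displacement of mode $k$. The experiment is thus a measurement on a product of thermal states with occupations $\bar n_s+1/x_k$. These states are diagonal in the number basis, with geometric distributions. The Fisher information about $\bar n_s$ is therefore at most
\begin{equation}
\sum_k\frac1{(\bar n_s+1/x_k)(1+\bar n_s+1/x_k)}\le\sum_kx_k\le C_{\rm tot}.
\end{equation}
For a locally unbiased estimator with relative error $\delta$, the Cram\'er--Rao inequality gives $C_{\rm tot}\ge1/(\delta\bar n_s)^2$.

For the sequential sensor, take $p$ within a constant factor of $\bar n_s$, and choose $K$ and $\lambda$ as below Eq.~(\ref{lossy}), with $\eta\ge1/2$. The click probability (\ref{click}) is $O(\bar n_s)$, and its slope with respect to $\bar n_s$ is at least $1/2-O(\bar n_s)$. Binomial statistics then give relative error $\delta$ after $O(1/\delta^2\bar n_s)$ gates.

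No gate uses more exposure than $\sum_jw_j\le2\theta/p$, and a gate contains a photon with probability at most $\bar n_s$. The mean exposure per gate is thus at most $C+2\theta\bar n_s/p=O[\ln^2(1/\bar n_s)]$. Multiplying by the number of gates gives Eq.~(\ref{intensity}).

\end{document}
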